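\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\rphis}[5]{\,_{#1}\varphi_{#2}\!\left( \genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5 \right)}

\begin{document}
\title[The $q$-Meixner coupling coefficients]{The $q$-Meixner coupling coefficients of quantum $\mathrm{SU}(2)$ from a three-term recurrence}
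\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Groenevelt's theorem that the coupling coefficients for three-fold tensor products of infinite dimensional representations of quantum $\mathrm{SU}(2)$ are $q$-Meixner functions. Each coefficient is the ratio of two solutions of one three-term recurrence, and we compute this ratio at infinity with Jacobi's triple product identity. The orthogonality relations of the $q$-Meixner functions are not used.
\end{abstract}

\maketitle

\section{Introduction}

The quantized algebra of functions on $\mathrm{SU}(2)$ has irreducible $*$-representations on $\ell^2(\N)$, and their tensor products are a source of $q$-hypergeometric identities. In \cite{G14} Groenevelt diagonalizes Koornwinder's element $\rho_{\tau,\si}$ \cite{Koo93} in a three-fold tensor product in two ways, one for each bracketing. His main result, \cite[Theorem 6.4]{G14}, says that the two families of generalized eigenvectors are coupled by the $q$-Meixner functions of Groenevelt and Koelink \cite{GK}. In coordinates this is the $q$-integral identity \cite[Theorem 6.6]{G14}. We give a new proof of both statements.

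The proof in \cite{G14} is a verification. It takes the orthogonality relations of the $q$-Meixner functions from \cite{GK}, and it checks the defining expansion in the coordinate where two of the three indices vanish. That check needs a $q$-integral evaluation, three ${}_3\varphi_2$-transformations and a case distinction between the branches of the spectrum. The later proof in \cite{G18}, which covers the limit case $\si=\tau=\infty$, uses the same coordinate. De Commer and Koelink \cite{dCK} had obtained this limit case of the identity from a quantum groupoid.

We work at the other end, where the indices are large. A matrix formed from two big $q$-Laguerre polynomials intertwines two Jacobi operators, which comes down to the symmetry of a $3\times3$ matrix. Hence each coupling coefficient is the ratio of two solutions of the same recurrence. At infinity this ratio is a bilateral series, which is summed by the triple product identity. The argument treats all coordinates and all branches together, and it produces the $q$-Meixner function with its normalizing constant. We also show that the expansion determines the coefficients. From \cite{G14} we take only the definition of the eigenvectors. The other ingredients are standard formulas for two families of polynomials \cite{KLS}, the $q$-binomial theorem and Jackson's ${}_2\varphi_1$-transformation.

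Each step has a precedent. The first is a form of the commutator method, which \v Stampach and \v S\v tov\'\i\v cek \cite{SS} apply within the $q$-Askey scheme. Ponsot and Teschner \cite{PT} compute Racah coefficients for $U_q(\mathfrak{sl}(2,\mathbb R))$ from a limit of their defining relation. The bilateral sum is a $q$-analog of Graf's addition formula, and its derivation from a generating function is modelled on Koornwinder and Swarttouw \cite{KooSw}.

Section \ref{sec:CGC} describes the Clebsch-Gordan coefficients and the two families of eigenvectors. In Section \ref{sec:coupling} we compute the coupling coefficients and deduce the $q$-integral identity. The bilateral sum is evaluated in the appendix.

\medskip
\noindent\textbf{Notation.}
We fix $0<q<1$; our $q$ is the $q^2$ of \cite{G14}. We write $\N=\{0,1,2,\ldots\}$, and $\T$ is the unit circle. Basic hypergeometric series and $q$-binomial coefficients are as in \cite{GR}. We drop the base from $q$-shifted factorials, so $(x)_n=(x;q)_n$ and $\te(x)=(x,q/x)_\infty$. Several arguments denote a product. We often use
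\begin{equation}\label{eq:theta}
\te(xq^j)=(-x)^{-j}q^{-\binom j2}\te(x),\qquad j\in\Z .
\end{equation}

\section{Clebsch-Gordan coefficients and eigenvectors}\label{sec:CGC}

Let $s=q^\si$ and $t=q^\tau$ with $\si,\tau$ real. We fix $\la\in\{-1,t\}$, $\xi\in\{-1,s\}$, $r\in\Z$ and $u\in\T\setminus\{\pm1\}$, and we set $\mu=\frac12(u+u^{-1})$, $\ep=\sgn(\la\xi)$ and
\[
\al=-\frac{\la^2}{t},\qquad \be=-\frac{\xi^2}{s},\qquad \ka=-\ep\sqrt{q\al\be},\qquad c=\frac{q^{1-r}}{\ka},\qquad a=cu,\qquad b=\frac cu .
\]
Let $S_\al=q^\N\cup\al q^\Z$ and $S_\be=q^\N\cup\be q^\Z$. A tilde means that $\al$ and $\be$ are interchanged, which does not affect $\ka,a,b,c$. Given $n,k\in\N$ we write
\[
m=n+k-r,\qquad h=k-r .
\]

\subsection{Continuous dual $q$-Hahn polynomials}
Let $z\in S_\al$. The continuous dual $q$-Hahn polynomials $p_k=p_k(\mu;\ka,\ka/\al,cz|q)$, see \cite[\S14.3]{KLS}, satisfy $p_0=1$ and $2\mu p_k=p_{k+1}+g_kp_k+\nu_kp_{k-1}$, where
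\begin{align*}
g_k&=\ka(1+1/\al)q^k+czq^k\big(1+\be-\be(1+q)q^k\big),\\
\nu_k&=(1-q^k)(1-\be q^k)(1-zq^{h})(1-zq^{h}/\al).
\end{align*}
We normalize them by
\[
P_k(z)=\frac{\sqrt{d_k(z)}}{|E(z)|}\,p_k,\qquad
d_k(z)=(q^{k+1},\be q^{k+1},zq^{h+1},zq^{h+1}/\al)_\infty,\qquad
E(z)=\frac{(\ka/u,\ka/\al u,bz)_\infty}{(u^{-2})_\infty}.
\]
Here $E(z)\neq0$, since $u$ is not real. There is a $k_0(z)\in\N$ such that $d_k(z)>0$ for $k\geq k_0(z)$ and $d_k(z)=0$ otherwise. As $d_{k-1}=\nu_kd_k$, the recurrence becomes $JP=2\mu P$, with the Jacobi operator
\[
(Jf)_k=\sqrt{\nu_{k+1}}\,f_{k+1}+g_kf_k+\sqrt{\nu_k}\,f_{k-1},\qquad k\geq k_0(z).
\]
We have $\nu_{k_0}=0$ and $\nu_k>0$ for $k>k_0$, so the solutions of $Jf=2\mu f$ form a one-dimensional space. It is spanned by $P$, because
\begin{equation}\label{eq:asymptotics}
P_k(z)=\chi u^k+\overline{\chi}u^{-k}+o(1)\quad(k\to\infty),\qquad \chi=E(z)/|E(z)| .
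\end{equation}
This asymptotic formula is due to Ismail and Wilson \cite{IW}. For our parameters it follows from the generating function \cite[\S14.3]{KLS}
\[
\sum_{k\in\N}\frac{p_k\,y^k}{(q,q\be)_k}=\frac{(czy)_\infty}{(uy)_\infty}\rphis{2}{1}{\ka u,\ka u/\al}{q\be}{q,\frac yu}.
\]
Indeed, its only singularities in $|y|<1/q$ are a simple pole at $y=u$, with principal part $\overline{E(z)}/\big((q,q\be)_\infty(1-y/u)\big)$, and the conjugate pole at $y=\overline u$.

\subsection{Big $q$-Laguerre polynomials}
By \cite[\S14.11]{KLS} the monic big $q$-Laguerre polynomials are
\begin{equation}\label{eq:Q}
\begin{split}
Q_m=Q_m(z;A,B)&=q^{-m}(qA,qB)_m\rphis{3}{2}{q^{-m},0,qz}{qA,qB}{q,q}\\
&=\sum_{j=0}^m\qbin mj(-B)^{m-j}q^{\binom{m-j}{2}}(Aq^{j+1})_{m-j}\,z^j(A/z)_j ,
\end{split}
\end{equation}
and we put $Q_m=0$ for $m<0$. They are symmetric in $A$ and $B$, and for $m\in\N$
\begin{align}
(z-A)Q_m(z;qA,B)&=Q_{m+1}+Bq^m(1-Aq^{m+1})Q_m,\label{eq:up}\\
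Q_m(z;A,B/q)&=Q_m-q^{-1}B(1-q^m)(1-Aq^m)Q_{m-1}.\label{eq:down}
\end{align}
On comparing coefficients of $z^j(A/z)_j$, these relations reduce to $\qbin{m+1}{j}=\qbin m{j-1}+q^j\qbin mj$ and $(1-q^{m-j})\qbin mj=(1-q^m)\qbin{m-1}j$. For $B<0<A<1/q$ the functions
\[
\bar Q_m(z;A,B)=Q_m(z;A,B)\sqrt{\frac{|z|\,(qz/A,qz/B,Aq^{m+1},Bq^{m+1})_\infty}{A(-AB)^mq^{\binom m2}(q)_m(q,qz)_\infty\te(B/A)}},\qquad m\in\N,
\]
are orthonormal in $\ell^2(Aq^\N\cup Bq^\N)$, see \cite[\S14.11]{KLS}. They form a basis, since the support is bounded.

For $z\in S_\al$ we define
\[
L_{n,k}(z)=\bar Q_m(z;q^{-h},\al q^{-h}),
\]
with $L_{n,k}=0$ if $m<0$. If $h>0$, the terms with $j<h$ in \eqref{eq:Q} vanish, and a shift of $j$ gives
\begin{equation}\label{eq:shift}
Q_m(z;q^{-h},\al q^{-h})=(-1)^hq^{-hn-\binom{h+1}2}(qz)_h\,Q_n(zq^h;q^h,\al).
\end{equation}
By \eqref{eq:theta} this says that $L_{n,k}(z)=(-1)^h\bar Q_n(zq^h;q^h,\al)$. So for every $k\in\N$, whatever the sign of $h$,
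\begin{equation}\label{eq:basis}
\{L_{n,k}\mid n\geq\max(0,-h)\}\ \text{ is an orthonormal basis of }\ \ell^2\big(\{z\in S_\al\mid d_k(z)>0\}\big).
\end{equation}
In particular $|L_{n,k}(z)|\leq1$.

\subsection{Eigenvectors}
The generalized eigenvectors of $\rho_{\tau,\si}$ for eigenvalue $\mu$ are defined in \cite[\S6.2]{G14} as formal sums of orthonormal basis vectors $v^{\tau,\infty}_{\la q^n}\otimes e_m\otimes v^{\infty,\si}_{\xi q^k}$ of $\ell^2(\N)^{\otimes3}$. Within one such sum $\la$, $\xi$ and $r=n-m+k$ are constant; we call this triple a block. Up to a common factor depending only on $u$, the eigenvectors in the block $(\la,\xi,r)$ have the coordinates
\begin{equation}\label{eq:FG}
\begin{aligned}
F_x(n,k)&=(\mathrm i\sgn\xi)^m\,\tilde P_n(x)\,\tilde L_{k,n}(x),&\qquad x&\in S_\be,\\
G_z(n,k)&=(\mathrm i\sgn\la)^m\,P_k(z)\,L_{n,k}(z),& z&\in S_\al .
\end{aligned}
\end{equation}
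We need no property of these vectors other than \eqref{eq:FG}.

\begin{remark}\label{rem:dictionary}
The dictionary with \cite{G14} is as follows.
\begin{enumerate}[(i)]
\item $F_x$ is $F^{\tau,\si;\la}_{u,-sxq^{-r}/\xi,\,\xi q^r}$ and $G_z$ is $G^{\tau,\si;\xi}_{u,-tzq^{-r}/\la,\,\la q^r}$, so the variables $x',z'$ of \cite[Theorem 6.4]{G14} are $-x,-z$. In the displayed definition of $F$ there, the exponent in the last label has the wrong sign; we follow \cite[Lemma 6.3]{G14}. For $h>0$ the normalized big $q$-Laguerre function in \cite{G14} has the form $0\cdot\infty$. Our $L_{n,k}$ is the reading that agrees with \cite[Theorem 6.6]{G14}.
\item The labels $x,z\in q^{-1-\N}$ are also allowed in \cite{G14}. They give zero vectors, since by \eqref{eq:shift} and the definition of $d_k$ every coordinate of $G_z$ contains the factor $(qz)_\infty^{1/2}$, and similarly for $F_x$. The corresponding coupling coefficients are set to zero.
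\item At $u=\pm1$ the normalization of the eigenvectors degenerates. These two points are also excluded by the condition $a\notin\mathbb R$ in \cite[\S6.1]{G14}; see however Corollary \ref{cor:integral}.
\end{enumerate}
\end{remark}

\section{Coupling coefficients}\label{sec:coupling}

\subsection{$q$-Meixner functions}
We use the $q$-Meixner function, its weight and its normalizing constant in the form
\[
\phi(x,z)=\rphis{2}{2}{1/x,1/z}{a,b}{q,abxz},\qquad
w(z)=\frac{(qz)_\infty}{(az,bz)_\infty},\qquad
K(y)=\frac{(q)_\infty\te(y)}{(a,b,ay,by)_\infty}.
\]
In \cite{G14} these are $\phi_{-x}(-z;a,b;q)$, $w(-z;a,b;q)$ and $K_{-y}(a,b;q)$. We also need
\[
f_z(y)=\sum_{i=0}^\infty\frac{(1/z)_i}{(q)_i}\,q^{\binom i2}(-zy)^i .
\]
This is a multiple of a Stieltjes-Wigert polynomial if $z\in q^\N$, and of one of the $q$-Bessel functions of \cite{ChK} if $z<0$. The next formula is proved in Appendix \ref{app}.

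\begin{prop}\label{prop:sum}
Let $x,y,y',v\in\C\setminus\{0\}$ and $z\in q^\N\cup y^{-1}q^\Z$, and take $a=y/v$ and $b=y'v/q$. If $|bx|<1$, then
\[
\sum_{j\in\Z}(-v)^jq^{\binom j2}f_z(yq^j)f_x(y'q^{-j})=\frac{(q,a,b)_\infty\,\te(v)}{(az,bx)_\infty}\,\phi(x,z),
\]
where any singularities on the right are removable.
\end{prop}

\subsection{The overlap matrix}
Fix $x\in S_\be$ and $z\in S_\al$, and define
\[
M(n,k)=\ep^m\,\tilde L_{k,n}(x)\,L_{n,k}(z),\qquad n,k\in\N .
\]
It vanishes unless $n\geq\tilde k_0(x)$ and $k\geq k_0(z)$. Let $J$ be the Jacobi operator of $P_k(z)$, acting on $k$, and let $\tilde J$ be that of $\tilde P_n(x)$, acting on $n$.

\begin{lemma}\label{lem:intertwine}
$JM=\tilde JM$.
\end{lemma}

\begin{proof}
Put $A=q^{r-k}$, $B=\al A$, $\tilde A=q^{r-n}$ and $\tilde B=\be\tilde A$. Collecting the square roots, we see that $M(n,k)$ is a constant multiple of $(\tilde d_n(x)d_k(z))^{1/2}H(n,k)$, where
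\[
H(n,k)=\ga_m\,Q_m(x;\tilde A,\tilde B)\,Q_m(z;A,B),\qquad \ga_m=\frac{(-c)^mq^{\binom{m+1}2}}{(q)_m}.
\]
Let $g_*=q(1+\al)(1+\be)/\big((1+q)\ka\big)$. It suffices to show that
\begin{equation}\label{eq:three terms}
H(n,k+1)+(g_k-g_*)H(n,k)+\nu_kH(n,k-1)
\end{equation}
is invariant under $(k,z,\al)\leftrightarrow(n,x,\be)$. It equals $0$ for $m<-1$ and $1$ for $m=-1$, so let $m\geq0$.

With $Q_m=Q_m(z;A,B)$, consider the vectors
\[
U=\begin{pmatrix}Q_{m+1}\\ \big(A+B-AB(1+q)q^m\big)Q_m\\ AB(1-Aq^m)(1-Bq^m)Q_{m-1}\end{pmatrix},\qquad
V=\begin{pmatrix}Q_{m+1}(z;A/q,B/q)\\ \big((1+q)z-A-B\big)Q_m\\ (z-A)(z-B)Q_{m-1}(z;qA,qB)\end{pmatrix},
\]
and let $\tilde U$ be $U$ with $(x,\tilde A,\tilde B)$ in place of $(z,A,B)$. From $\tilde Aq^m=q^k$ and $\ka^2=q\al\be$ we get
\begin{align*}
g_k-g_*&=\frac{cq^m}{1+q}\big((1+q)z-A-B\big)\big(\tilde A+\tilde B-\tilde A\tilde B(1+q)q^m\big),\\
\nu_k&=c^2q^{2m-1}(z-A)(z-B)\,\tilde A\tilde B(1-\tilde Aq^m)(1-\tilde Bq^m).
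\end{align*}
So, term by term, \eqref{eq:three terms} equals $\ga_{m+1}\tilde U^{\mathsf T}DV$, where
\[
D=\operatorname{diag}\Big(1,\ -\frac{1-q^{m+1}}{q(1+q)},\ \frac{(1-q^m)(1-q^{m+1})}{q^2}\Big).
\]
Furthermore $DV=DTU$, with
\[
T=\begin{pmatrix}
1&-q^{-1}(1-q^{m+1})&q^{-2}(1-q^m)(1-q^{m+1})\\
1+q&(1+q)q^m-1&-(1+q)q^{m-1}(1-q^m)\\
1&q^m&q^{2m-1}
\end{pmatrix}.
\]
The first row is \eqref{eq:down} applied to each of the two parameters. The third row is \eqref{eq:up} applied to each parameter; it is needed only for $m\geq1$. The second row is the three-term recurrence, obtained by expanding $Q_m$ in $Q_m(z;qA,B)$ and $Q_{m-1}(z;qA,B)$ with \eqref{eq:down}, multiplying by $z-A$ and using \eqref{eq:up}.

Thus \eqref{eq:three terms} equals $\ga_{m+1}\tilde U^{\mathsf T}DTU$. The matrix $DT$ is symmetric and depends only on $m$ and $q$, which proves the invariance.
\end{proof}

\begin{lemma}\label{lem:limit}
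We have $L_{n,k}(z)=O(q^{(k-n)^2/5})$ uniformly for $k\geq n$, and $M(n,k)=O(q^{(k-n)^2/5})$ uniformly for all $n,k$. For $j\in\Z$,
\[
M_j:=\lim_{k\to\infty}M(k-j,k)=\frac{N}{(q)_\infty}\Big(-\frac\ka\al\Big)^jq^{\binom j2}f_z\Big(\frac{q^{1-r+j}}{\al}\Big)f_x\Big(\frac{q^{1-r-j}}{\be}\Big),
\]
where
\[
N=\frac{\ep^r}{(q)_\infty}\sqrt{\frac{|xz|\,(qx,qz)_\infty}{\te(\al q^r,\be q^r)}} .
\]
\end{lemma}

\begin{proof}
Let $k\geq k_0(z)$, $m\geq0$ and $l=h-n$. Writing the summation index in \eqref{eq:Q} as $h+i$ gives
\[
Q_m(z;q^{-h},\al q^{-h})=(-1)^m\al^nq^{\binom n2-hn-\binom{h+1}2}(qz)_h
\sum_{i=\max(0,-h)}^n\frac{(q)_m(q)_n(1/z)_i}{(q)_{n-i}(q)_{h+i}(q)_i}\,q^{\binom i2}\Big(-\frac{zq^{l+1}}{\al}\Big)^i .
\]
After normalization this reads
\[
L_{n,k}(z)=\frac{(-1)^hq^{l(l+1)/4}}{|\al|^{l/2}(q)_\infty}\sqrt{\frac{\eta\,|z|(qz)_\infty}{\te(\al)}}\;
\sum_{i=0}^\infty(q^{n-i+1},q^{h+i+1})_\infty\frac{(1/z)_i}{(q)_i}\,q^{\binom i2}\Big(-\frac{zq^{l+1}}{\al}\Big)^i ,
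\]
with $\eta=(\al q^{n+1},zq^{h+1}/\al)_\infty/(q^{m+1},q^{n+1},zq^{h+1})_\infty$. Both $\eta$ and $(q^{n-i+1},q^{h+i+1})_\infty$ are uniformly bounded and tend to $1$ as $n,k\to\infty$. So the sum is bounded for $l\geq-r$, which gives the first estimate. The second follows from the first, its tilde version and $|L|,|\tilde L|\leq1$.

For fixed $l$ the sum tends to $f_z(q^{l+1}/\al)$ by dominated convergence. Now let $n=k-j$, and multiply the formula for $L_{n,k}(z)$, in which $l=j-r$, by the one for $\tilde L_{k,n}(x)$, in which $l=-j-r$. The signs and powers in $M(n,k)$ combine to
\[
\ep^r(-\ep)^j(\al\be)^{r/2}(\be/\al)^{j/2}q^{\binom r2+j^2/2}=\ep^r(\al\be)^{r/2}q^{\binom r2}(-\ka/\al)^jq^{\binom j2},
\]
and \eqref{eq:theta} gives the stated value of $N$.
\end{proof}

\subsection{Evaluation of the coupling coefficients}
We can now prove \cite[Theorem 6.4]{G14}.

\begin{thm}\label{thm:main}
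For $x\in S_\be$ there are unique numbers $R(x,z)$ such that
\begin{equation}\label{eq:expansion}
F_x=\sum_{z\in S_\al}R(x,z)\,G_z ,
\end{equation}
with absolute convergence in every coordinate. They are given by
\[
R(x,z)=\sgn(\la\xi)^r\sqrt{\frac{|xz|\,w(x)\,w(z)}{K(\al q^r)\,K(\be q^r)}}\;\phi(x,z).
\]
The coupling coefficients between different blocks are zero.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Suppose that $\sum_z\varrho(z)G_z=0$, and fix $k$. The basis \eqref{eq:basis} consists of a nowhere vanishing function times polynomials of all degrees. A finite measure with bounded support is determined by its moments, so $\varrho(z)P_k(z)=0$ for all $z$. Since $k$ is arbitrary, \eqref{eq:asymptotics} gives $\varrho=0$. Different blocks have no coordinate in common, so this also proves the last statement.

\emph{Existence.} For fixed $k$ the sequence $n\mapsto\ep^m\tilde P_n(x)\tilde L_{k,n}(x)$ is square summable, by \eqref{eq:asymptotics} and Lemma \ref{lem:limit}. The matrix $(L_{n,k}(z))_{n,z}$ is orthogonal by \eqref{eq:basis}, so
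\[
\ep^m\tilde P_n(x)\tilde L_{k,n}(x)=\sum_{z\in S_\al}W_k(z)L_{n,k}(z),\qquad\text{where}\quad W_k(z)=\sum_{n\in\N}M(n,k)\tilde P_n(x).
\]
Both series converge absolutely. The operator $\tilde J$ is symmetric with bounded coefficients, so Lemma \ref{lem:intertwine} gives
\[
JW=\sum_n(\tilde JM)\,\tilde P=\sum_nM\,(\tilde J\tilde P)=2\mu W .
\]
Hence $W_k(z)=R(x,z)P_k(z)$ for a real number $R(x,z)$ that does not depend on $k$. This is \eqref{eq:expansion}.

\emph{Evaluation.} Let $\tilde\chi=\tilde E(x)/|\tilde E(x)|$ and $\widehat M=\sum_{j\in\Z}M_ju^{-j}$. Put $n=k-j$ in the sum defining $W_k(z)$, and let $k\to\infty$. By \eqref{eq:asymptotics}, Lemma \ref{lem:limit} and dominated convergence,
\[
W_k(z)=2\operatorname{Re}\big(\tilde\chi\widehat Mu^k\big)+o(1),\qquad P_k(z)=2\operatorname{Re}(\chi u^k)+o(1).
\]
Since $u$ is not real, it follows that $R(x,z)=\tilde\chi\,\overline\chi\,\widehat M$.

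We apply Proposition \ref{prop:sum} with $y=q^{1-r}/\al$ and $y'=q^{1-r}/\be$. As $M_j=O(q^{j^2/5})$, the series converges for all $v\neq0$, so analytic continuation in $v$ removes the condition $|bx|<1$. For $v=\ka/\al u$ the parameters $a,b$ are those of Section \ref{sec:CGC}, and we find
\[
\widehat M=N\,\frac{(a,b)_\infty\te(v)}{(az,bx)_\infty}\,\phi(x,z).
\]
The number $\tilde\chi\overline\chi$ is the phase of $(\ka/\be u,bx,\ka u/\al,az)_\infty=\overline{\te(v)}\,(az,bx)_\infty$. Therefore
\[
R(x,z)=N\,\frac{(a,b)_\infty\,|\te(v)|}{|(az,bx)_\infty|}\,\phi(x,z).
\]
This is the stated formula, because $b=\overline a$ and $|\te(v)|^2=(a\al q^r,b\al q^r,a\be q^r,b\be q^r)_\infty$.
\end{proof}

The coordinates of \eqref{eq:expansion} give \cite[Theorem 6.6]{G14}, here with monic polynomials and with the variables rescaled as in Remark \ref{rem:dictionary}. For $B<0<A$ we write $\int_B^Af(z)\,d_qz=(1-q)\sum_{z\in Aq^\N\cup Bq^\N}|z|f(z)$.

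\begin{cor}\label{cor:integral}
Let $k,m,n\in\N$, $r=n-m+k$, $x\in\C$ and $u\in\T$. Then
\[
\begin{split}
\int_{\al q^{r-k}}^{q^{r-k}}&\phi(x,z)\,p_k(\mu;\ka,\ka/\al,cz|q)\,Q_m(z;q^{r-k},\al q^{r-k})\,\frac{(zq^{k-r+1},zq^{k-r+1}/\al)_\infty}{(az,bz)_\infty}\,d_qz\\
={}&(1-q)(-\ka)^{-r}\Big(\frac\ka\be\Big)^mq^{m(n-k)+r-k-\binom r2}\,
\frac{(q,xq^{n-r+1},xq^{n-r+1}/\be)_\infty\,\te(\al)}{(qx,a,b,\ka u/\be,\ka/\be u)_\infty}\\
&\times p_n(\mu;\ka,\ka/\be,cx|q)\,Q_m(x;q^{r-n},\be q^{r-n}).
\end{split}
\]
The singularities in $x$ are removable. For $u=\pm1$ we assume that the denominators containing $u$ do not vanish.
\end{cor}

\begin{proof}
Let $u\neq\pm1$, and let $x\in S_\be$ with $\tilde d_n(x)>0$. Take the $(n,k)$-coordinate of \eqref{eq:expansion} and cancel the common square roots. This gives the identity, since by \eqref{eq:shift} the points $z\in q^{-1-\N}$ do not contribute to the $q$-integral. The left hand side is entire in $x$ and the points just used accumulate at $0$, so the identity holds for all $x$. It extends to $u=\pm1$ by continuity.
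\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:sum}}\label{app}

We use the triple product identity $\sum_{j\in\Z}(-v)^jq^{\binom j2}=(q)_\infty\te(v)$ and the $q$-binomial theorem $\sum_{i\in\N}(A)_iZ^i/(q)_i=(AZ)_\infty/(Z)_\infty$, $|Z|<1$, see \cite[(II.28), (II.3)]{GR}. Since $\binom j2+ij+\binom i2=\binom{i+j}2$, they give for $|v|>|yz|$
\begin{equation}\label{eq:generating}
\Phi(v):=\sum_{j\in\Z}(-v)^jq^{\binom j2}f_z(yq^j)
=\sum_{i\in\N}\frac{(1/z)_i}{(q)_i}\Big(\frac{yz}v\Big)^i\sum_{j\in\Z}(-v)^{i+j}q^{\binom{i+j}2}
=(q)_\infty\te(v)\frac{(y/v)_\infty}{(yz/v)_\infty}.
\end{equation}
The zeros of the denominator are cancelled by $(y/v)_\infty$ if $z\in q^\N$, and by $\te(v)$ if $yz\in q^\Z$. So the Laurent series $\Phi(v)$ converges absolutely, and equals the last expression, for all $v\neq0$.

Next we expand $f_x$ and use \eqref{eq:generating} and \eqref{eq:theta}:
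\[
\begin{split}
\sum_{j\in\Z}(-v)^jq^{\binom j2}f_z(yq^j)f_x(y'q^{-j})
&=\sum_{l\in\N}\frac{(1/x)_l}{(q)_l}\,q^{\binom l2}(-xy')^l\,\Phi(vq^{-l})\\
&=(q)_\infty\te(v)\frac{(a)_\infty}{(az)_\infty}\rphis21{1/x,az}{a}{q,bx}.
\end{split}
\]
To justify the interchange, take absolute values in the double sum in \eqref{eq:generating}. Once $|az|q^l\leq\frac12$, this majorizes the series $\Phi(vq^{-l})$ by a constant times $|v|^lq^{-\binom{l+1}2}$. The $l$th term above is then majorized by a constant times $|bx|^l$, and $|bx|<1$.

Finally, Jackson's transformation \cite[(III.4)]{GR},
\[
\rphis21{A,B}{C}{q,Z}=\frac{(AZ)_\infty}{(Z)_\infty}\rphis22{A,C/B}{C,AZ}{q,BZ},\qquad |Z|<1,
\]
shows that the ${}_2\varphi_1$-series equals $\phi(x,z)\,(b)_\infty/(bx)_\infty$. \qed

\end{document}
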